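\documentclass[a4paper,10pt]{article}
\usepackage{amssymb,amsmath,amsthm,times}

\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Af}{\mathbb{A}}
\newcommand{\Oscr}{\mathcal{O}}
\newcommand{\Mscr}{\mathcal{M}}
\newcommand{\Rscr}{\mathcal{R}}
\newcommand{\Cscr}{\mathcal{C}}
\newcommand{\Zscr}{\mathcal{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Qurves and Jacobians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
The one-quiver of a {\em qurve} $A$ (a finitely generated formally smooth algebra) describes its representation schemes \'etale locally. In this paper we study the global shape of their large components over $\C$. The homotopy groups of the representation stacks stabilize and, for finitely presented $A$, satisfy Bott periodicity, so that the stable rational cohomology depends on two integers only. We attach to every qurve an abelian variety $Jac(A)$ and prove an Abel--Jacobi theorem: every large component maps dominantly to $Jac(A)$ with unirational general fibre. Finally, we construct a qurve from every smooth cubic threefold. Its Jacobian has the intermediate Jacobian as a direct factor, and for a very general cubic this qurve cannot be assembled from curves and quivers by free constructions, localization and Morita equivalence.
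\end{abstract}

\section{Qurves}

Throughout, the ground field is $\C$ and algebras are associative with unit. A {\em qurve} \cite{LB} is a finitely generated algebra $A$ whose bimodule of differentials $\Omega^1 A = \ker(A \otimes A \to A)$ is projective. Equivalently, morphisms out of $A$ lift through nilpotent extensions \cite{CQ}. We always assume that $A$ has a non-zero finite dimensional module.

The schemes $rep_n~A$ are smooth. Their connected components form the {\em component semigroup} $comp(A)$ under direct sum, see \cite[\S 4]{LB}; we include the zero module. We write $X_{\alpha} = rep_{\alpha}~A$ for the component labelled $\alpha$ and $|\alpha| = n$ for the dimension of its modules. The quotient variety by $GL_n$ is $iss_{\alpha}~A$, and
\[
\Mscr_{\alpha} = EGL_n \times^{GL_n} X_{\alpha}
\]
is the homotopy type of the quotient stack. The group completion of $comp(A)$ is denoted by $\Gamma$.

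\begin{definition}
We write $\alpha \geq \beta$ if $\alpha \in \beta + comp(A)$. A statement holds for {\em large} $\alpha$ if there is an $\alpha_0$ such that it holds for all $\alpha \geq \alpha_0$.
\end{definition}

Le Bruyn showed in \cite{LB} that a single quiver setting governs the \'etale local structure of all $X_{\alpha}$. This setting does not see global geometry: all smooth affine curves have the same one-quiver. For a curve, the global geometry of high symmetric powers is given by two classical results, Macdonald's computation of the cohomology \cite{Macdonald} and the theorem of Abel and Jacobi. We will prove that both have counterparts for qurves.

\begin{theorem} \label{top}
Let $A$ be a qurve and $q \geq 1$. The following hold for large $\alpha$.
\begin{enumerate}
\item For every $\beta$ and every $S \in X_{\beta}$, the maps $X_{\alpha} \to X_{\alpha+\beta}$ and $\Mscr_{\alpha} \to \Mscr_{\alpha+\beta}$ given by $N \mapsto N \oplus S$ are isomorphisms on $\pi_i$ for $i \leq q$. The common value $\Pi$ of $\pi_1(\Mscr_{\alpha})$ is abelian.
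\item If $A$ is finitely presented, then for $1 \leq i \leq q$
\[
\pi_i(\Mscr_{\alpha}) \simeq \begin{cases} \Gamma & \text{if $i$ is even,} \\ \Pi & \text{if $i$ is odd.} \end{cases}
\]
The groups $\Gamma$ and $\Pi$ have finite ranks $b_0$ and $b_1$. In degrees $\leq q$, the algebra $H^*(\Mscr_{\alpha},\Q)$ is the free graded commutative algebra with Poincar\'e series
\[
\prod_{j \geq 1} \frac{(1+t^{2j-1})^{b_1}}{(1-t^{2j})^{b_0}}
\]
and the same is true of $H^*(X_{\alpha},\Q)$ with $b_0-1$ in place of $b_0$.
\end{enumerate}
\end{theorem}

By the Albanese variety $Alb(X)$ of a smooth connected variety $X$ we mean that of a smooth projective compactification. Unirational varieties are understood to be irreducible.

\begin{theorem} \label{abel}
For every qurve $A$ there is an abelian variety $Jac(A)$ such that, for large $\alpha$, we have $Alb(X_{\alpha}) = Jac(A)$ and the Albanese map factors as
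\[
rep_{\alpha}~A \longrightarrow iss_{\alpha}~A \longrightarrow Jac(A).
\]
Both maps to $Jac(A)$ are dominant with unirational general fibre. The varieties $rep_{\alpha}~A$ for large $\alpha$ are all stably birational to each other.
\end{theorem}

The qurves occurring in \cite{LB} are all built from points and curves. We make this precise.

\begin{definition}
The {\em standard} qurves form the smallest class which contains $\C$ and the hereditary orders over smooth affine curves, and which is closed under finite direct sums, Morita equivalence, tensor algebras of finitely generated projective bimodules, universal localization at finitely many maps, and amalgamated products and HNN constructions over finite dimensional semi-simple subalgebras.
\end{definition}

This class contains coordinate rings of smooth affine curves, path algebras, group algebras of finitely generated virtually free groups, and their free products. One might hope to classify qurves by showing that there are no others. This fails.

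\begin{theorem} \label{cubic}
Let $F(t_0,\hdots,t_4)$ define a smooth cubic threefold $Y \subset \PP^4$. Let $A_F$ be the algebra generated by the coefficients of a linear form $\phi(t)$ and a quadratic form $\psi(t)$ in central variables $t_i$, subject to
\[
\phi(t)\psi(t) = \psi(t)\phi(t) = F(t).
\]
Then $A_F$ is a qurve, and the intermediate Jacobian $J(Y)$ is a direct factor of $Jac(A_F)$. For very general $F$, the qurve $A_F$ is not standard.
\end{theorem}

The closest earlier results concern particular moduli problems. Stable representation spaces of groups, and periodicity in their deformation $K$-theory, were studied by Lawson \cite{Lawson} and Ramras \cite{Ramras}, notably for free groups and surface groups. Li, Lin, Pertusi and Zhao \cite{LLPZ} considered high dimensional moduli spaces of primitive class in the Kuznetsov component of a cubic threefold. They proved that the general fibres over $J(Y)$ are Fano and stably birational to each other, and they left unirationality open. The proofs of theorems~\ref{top} and \ref{abel} use no geometric model for $A$. They rest on a supply of affine lines in $rep_n~A$ coming from the projectivity of $\Omega^1 A$. We obtain no effective stable range in theorem~\ref{top}, and we do not decide whether $Jac(A_F)$ equals $J(Y)$.

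\section{Lines of representations}

In this section we will show that certain tangent vectors of $rep_n~A$ integrate to straight lines. Write $A = \C \langle x_1,\hdots,x_m \rangle/I$ and let $A_d$ be the span of the words of length at most $d$. The exact sequence of bimodules \cite[\S 2]{CQ}
\[
0 \longrightarrow I/I^2 \longrightarrow (A \otimes A)^m \longrightarrow \Omega^1 A \longrightarrow 0
\]
splits. A splitting gives derivations $\theta_i : A \to A \otimes A$, written $\theta_i(a) = \theta_i'(a) \otimes \theta_i''(a)$ with the summation suppressed, such that
\begin{equation} \label{da}
da = \sum_i \theta_i'(a)\, dx_i\, \theta_i''(a).
\end{equation}
For a bimodule $B$ and $b \in B^m$, the formula
\[
\Theta_b(a) = \sum_i \theta_i'(a)\, b_i\, \theta_i''(a)
\]
defines a derivation $A \to B$. Every derivation $\delta$ equals $\Theta_b$ with $b_i = \delta(x_i)$. Hence $Der(A,B)$ is the image of the idempotent operator $b \mapsto (\Theta_b(x_j))_j$ on $B^m$. In particular, the spaces $Der(A,Hom(N,S))$ form a vector bundle as $N$ and $S$ vary, compare \cite[1.3.4]{KR}. The tangent space to $rep_n~A$ at $M$ is $Der(A,End(M))$. If $b$ has a single non-zero entry $z$, in place $i$, we write $\Theta_{i,z}$ for $\Theta_b$.

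The splitting also shows that $I = (r_1,\hdots,r_p) + I^2$ for finitely many $r_j$. In the scheme of $m$-tuples of $n \times n$ matrices satisfying the $r_j$, the ideal of $rep_n~A$ is therefore idempotent. So $rep_n~A$ is open and closed in that scheme. Fix $c \geq 1$ such that
\[
\deg r_j \leq c \qquad \text{and} \qquad \theta_i(x_j) \in A_c \otimes A_c \qquad \text{for all $i,j$.}
\]

\begin{lemma} \label{lines}
Let $\rho \in rep_n~A$, and let $u_1,\hdots,u_m : \C^s \to \C^n$ and $g : \C^n \to \C^s$ be linear maps such that
\begin{equation} \label{orth}
g \rho(a) u_i = 0 \qquad \text{for all $a \in A_{3c}$ and all $i$.}
\end{equation}
Put $\delta_j = \sum_i \rho(\theta_i'(x_j))\, u_i g\, \rho(\theta_i''(x_j))$. Then $\rho_t(x_j) = \rho(x_j) + t \delta_j$ defines a representation of $A$ for every $t \in \C$, and
\[
\rho_t(a) u_i = \rho(a) u_i, \qquad g \rho_t(a) = g \rho(a) \qquad \text{for $a \in A_{2c}$.}
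\]
Consequently $\rho_t$ again satisfies (\ref{orth}) and yields the same matrices $\delta_j$.
\end{lemma}

\begin{proof}
The $\delta_j$ are the values on the generators of a derivation $\delta$. By (\ref{orth}) we have $\delta_j \rho(a) \delta_l = 0$ for $a \in A_c$. So, when a relation $r_j$ is evaluated on the matrices $\rho_t(x_i)$, all terms of degree at least two in $t$ vanish. The constant and linear terms vanish because $\rho$ is a representation and $\delta$ a derivation. The line is connected and meets $rep_n~A$, hence lies in it.

For $a \in A_{2c}$, condition (\ref{orth}) gives $\delta_j \rho(a) u_i = 0$ and $g \rho(a) \delta_j = 0$. The displayed equalities follow by induction on the length of a word. They imply the last statement, since a word of length at most $3c$ is a product of two words of length at most $2c$.
\end{proof}

To apply the lemma we need modules on which elements of low degree have high rank. Choose a subspace $W \subset A_{3c+1}$ containing $1$ and complementary to the elements of $A_{3c+1}$ which annihilate all finite dimensional modules. Put $w = \dim W$.

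\begin{definition}
The {\em height} of a module $M = (\C^n,\rho)$ is
\[
h(M) = \min \{ rank~\rho(a)~:~0 \neq a \in W \}.
\]
A linear map $f : \C^s \to M$ is {\em free} if the map $W \otimes \C^s \to M$, $a \otimes v \mapsto \rho(a)f(v)$, is injective.
\end{definition}

The condition $h \geq R$ is open, as $\PP(W)$ is complete, and $h(M \oplus N) \geq h(M)+h(N)$. Since $W$ is finite dimensional, there is a module $M_0$ of positive height. We fix one and call its component $\omega$. If $\alpha \geq k \omega$, the general module in $X_{\alpha}$ has height at least $k$.

The next lemma is a quantitative form of Amitsur's lemma on locally linearly dependent operators \cite{Amitsur}.

\begin{lemma} \label{free}
Let $U$ be a $d$-dimensional space of $n \times n$ matrices whose non-zero elements have rank at least $R$. The maps $f : \C^s \to \C^n$ for which $U \otimes \C^s \to \C^n$ is not injective form a closed subset of codimension $> R - ds$.
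\end{lemma}

\begin{proof}
For a non-zero tensor $\sum a_j \otimes e_j$, the equation $\sum a_j f(e_j) = 0$ imposes at least $R$ independent linear conditions on $f$. Up to scalars, such tensors vary in a space of dimension $ds-1$.
\end{proof}

\section{Splitting off a summand}

In this section we will use the lines to invert the map $N \mapsto N \oplus S$ up to deformation. The idea of absorbing $S$ into any representation having $S$ as a compression is borrowed from Voiculescu's theorem for $C^*$-algebras \cite{Voiculescu}.

Fix $S = (\C^s,\sigma) \in X_{\beta}$ with $s \geq 1$ and a component $\alpha$. Put $\gamma = \alpha + \beta$ and $n = |\gamma|$. Consider the variety
\[
E = \{ (\rho,f,g) \in X_{\gamma} \times Hom(\C^s,\C^n) \times Hom(\C^n,\C^s)~:~g \rho(a) f = \sigma(a)~~\forall a \in W \}.
\]
Its equations then hold for all $a \in A_{3c+1}$. Let $E^{\circ}$ be the open subset where $f$ is free, and let $F_{\gamma} \subset X_{\gamma} \times Hom(\C^s,\C^n)$ be the open set of pairs $(\rho,f)$ with $f$ free. For such a pair, the equations just prescribe $g$ on a subspace of dimension $ws$. Hence $E^{\circ} \to F_{\gamma}$ is a Zariski locally trivial bundle of affine spaces.

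As $1 \in W$, we have $gf = 1$ on $E$. The pairs $(f,g)$ with $gf=1$ form the homogeneous space $GL_n/GL_{n-s}$. Let $(f_0,g_0)$ be the inclusion of, and projection onto, the last summand of $\C^{n-s} \oplus \C^s$. Let $E_0^{\circ} \subset E_0 \subset X_{\gamma}$ be the fibres of $E^{\circ}$ and $E$ over this pair. Then
\begin{equation} \label{homog}
E = GL_n \times^{GL_{n-s}} E_0 \qquad \text{and} \qquad E^{\circ} = GL_n \times^{GL_{n-s}} E_0^{\circ}.
\end{equation}
Let $Z \subset E_0$ consist of the representations for which $f_0$ is a module map. Passing to the quotient module $N$ makes $Z$ a vector bundle over the union of the components $X_{\alpha'}$ with $\alpha' + \beta = \gamma$. Its fibre is $Der(A,Hom(N,S))$ and its zero section is $N \mapsto N \oplus S$.

\begin{proposition} \label{retract}
There is an isomorphism from $E_0$ onto a closed subvariety of $Z \times Hom(\C^s,\C^n)^m$ whose fibres over $Z$ are linear subspaces. It sends $\rho \in Z$ to $(\rho,0)$.
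\end{proposition}

\begin{proof}
For $t \in \C$ let $P_t$ be the variety of pairs $(\rho,u) \in X_{\gamma} \times Hom(\C^s,\C^n)^m$ such that, for all $j$,
\begin{itemize}
\item[(a)] $g_0 \rho(a) u_j = 0$ for $a \in A_{3c}$,
\item[(b)] $u_j = \sum_i \rho(\theta_i'(x_j))\, u_i\, \sigma(\theta_i''(x_j))$,
\item[(c)] $\rho(x_j) f_0 - f_0 \sigma(x_j) = t u_j$.
\end{itemize}
From (a) and (c) we get $g_0 \rho(a x_j) f_0 = g_0 \rho(a) f_0\, \sigma(x_j)$ for $a \in A_{3c}$. By induction $\rho \in E_0$. Conversely, let $\rho \in E_0$ and define $u$ by (c) with $t=1$. Then (a) follows from the equations of $E_0$, and (b) holds because $a \mapsto \rho(a)f_0 - f_0\sigma(a)$ is a derivation. Hence $E_0 \simeq P_1$.

Apply lemma~\ref{lines} to $(\rho,u) \in P_t$ with $g = g_0$. Replacing $\rho$ by $\rho_{\tau}$ preserves (a), (b) and the matrices $\delta_j$. As $\rho \in E_0$, condition (b) says that $\delta_j f_0 = u_j$. So $(\rho,u) \mapsto (\rho_{\tau},u)$ is an isomorphism $P_t \to P_{t+\tau}$, with inverse given by $-\tau$. It fixes the points with $u = 0$. Therefore $E_0 \simeq P_0$. Finally, for $t=0$ condition (c) says that $\rho \in Z$, while (a) and (b) are linear and homogeneous in $u$.
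\end{proof}

Composing the projections we obtain a morphism
\[
r~:~E_0 \longrightarrow Z \longrightarrow \bigsqcup_{\alpha'+\beta = \gamma} X_{\alpha'} \qquad \text{with} \qquad r(N \oplus S) = N.
\]
Scaling the fibres of both projections links the identity of $E_0$ to $r(-) \oplus S$ by two algebraic homotopies $\Af^1 \times E_0 \to E_0$. In particular, $\oplus S$ is a homotopy equivalence from $X_{\alpha}$ to a connected component of $E_0$.

\begin{proposition} \label{birat}
If $\alpha \geq ws(s+1)\omega$, then $E_0^{\circ}$ is smooth and irreducible. The morphisms $GL_n \times E_0^{\circ} \to X_{\gamma}$ (conjugation) and $r : E_0^{\circ} \to X_{\alpha}$ are dominant with rational generic fibre.
\end{proposition}

\begin{proof}
Let $U \subset X_{\gamma}$ be the open set of modules of height at least $ws(s+1)$. It meets the component $Z_{\alpha}$ of $Z$ lying over $X_{\alpha}$. By lemma~\ref{free}, over $U$ the non-free maps $f$ have codimension $> ws^2$. In particular $F_{\gamma}$ is non-empty. In the tower
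\[
GL_n \times E_0^{\circ} \longrightarrow E^{\circ} \longrightarrow F_{\gamma} \longrightarrow X_{\gamma}
\]
the first map is a principal $GL_{n-s}$-bundle, the second is an affine bundle, and the third is an open part of a trivial vector bundle. This proves everything except the claim about $r$.

The variety $E$ is defined by $ws^2$ equations in a smooth variety, so no component of $E|_U$ lies in the non-free locus. By (\ref{homog}), the closure of $E_0^{\circ}$ contains $E_0 \cap U$, hence contains $Z_{\alpha}$. The retraction $E_0 \to Z$ therefore maps the irreducible variety $E_0^{\circ}$ dominantly to $Z_{\alpha}$. Over a dense open subset of $Z_{\alpha}$, proposition~\ref{retract} makes $E_0$ a trivial vector bundle. This bundle and $E_0^{\circ}$ are irreducible open subsets of $E_0$ which meet, so they are birational. As $Z_{\alpha} \to X_{\alpha}$ is a vector bundle, we are done.
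\end{proof}

\section{Stable homotopy groups} \label{stable}

In this section we will prove the stability statement of theorem~\ref{top}. We need to know that modules of small height are rare. The proof is given in the appendix.

\begin{proposition} \label{rare}
Given $q$ and $R$, there is a $k$ such that for every $\gamma \geq k\omega$ the modules of height $< R$ have codimension $> q$ in $X_{\gamma}$.
\end{proposition}

\begin{proposition} \label{stability}
Given $q$, there is a $k$ such that for every $\alpha \geq k \omega$, every $\beta$ and every $S \in X_{\beta}$, the maps $\oplus S : X_{\alpha} \to X_{\alpha+\beta}$ and $\oplus S : \Mscr_{\alpha} \to \Mscr_{\alpha+\beta}$ are isomorphisms on $\pi_i$ for $i \leq q$.
\end{proposition}

\begin{proof}
Call a map an {\em equivalence} if it is bijective on $\pi_i$ for $1 \leq i \leq q$. We first allow $k = k(s)$ to depend on $s = \dim S$. By proposition~\ref{rare} and lemma~\ref{free}, we can choose $k(s) > q$ so that the complements of the open sets $F_{\alpha}$ and $F_{\gamma}$ have codimension $> q$. Then $F_{\alpha} \to X_{\alpha}$ and $F_{\gamma} \to X_{\gamma}$ are equivalences. Consider
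\[
F_{\alpha} \xrightarrow{~j_1~} E^{\circ} \xrightarrow{~j_2~} E \xrightarrow{~j_3~} X_{\gamma}
\]
where $j_1(N,f') = (N \oplus S, (f',1), g_0)$, the map $j_2$ is the inclusion and $j_3$ is the projection.

The composite $j_3j_2$ is an equivalence, as $E^{\circ}$ is an affine bundle over $F_{\gamma}$. Scaling $f'$ to zero shows that $j_2j_1$ is homotopic to
\[
F_{\alpha} \longrightarrow X_{\alpha} \xrightarrow{~\oplus S~} E_0 \longrightarrow E.
\]
The middle map is an equivalence by the previous section. The last one is an equivalence by (\ref{homog}), since $GL_n/GL_{n-s}$ is $2|\alpha|$-connected. So $j_2$ is both injective and surjective on $\pi_i$, and all three maps $j_1,j_2,j_3$ are equivalences. Hence so is $\oplus S : X_{\alpha} \to X_{\gamma}$.

To remove the dependence on $s$, let $\alpha \geq k(|\omega|)\omega$ and $l = k(s)$. The two composites
\begin{equation} \label{square}
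X_{\alpha} \xrightarrow{\oplus S} X_{\alpha+\beta} \xrightarrow{\oplus M_0^{l}} X_{\alpha+\beta+l\omega}, \qquad
X_{\alpha} \xrightarrow{\oplus M_0^{l}} X_{\alpha+l\omega} \xrightarrow{\oplus S} X_{\alpha+\beta+l\omega}
\end{equation}
differ by conjugation with a permutation matrix. The last three of these four arrows are equivalences (add the copies of $M_0$ one at a time), hence so is the first. The statement for $\Mscr_{\alpha}$ follows from the fibration $X_{\alpha} \to \Mscr_{\alpha} \to BGL_{|\alpha|}$ and the five lemma.
\end{proof}

It is convenient to express the stable homotopy groups in terms of a Grothendieck group.

\begin{definition}
A {\em family} over a finite CW-complex $T$ is a complex vector bundle on $T$ with an action of $A$ by continuous endomorphisms. Two families are {\em homotopic} if they are isomorphic to the ends of a family over $T \times [0,1]$. We let $K_A(T)$ be the group completion of the monoid of homotopy classes of families. For pointed $T$, we let $\tilde{K}_A(T)$ be the kernel of the restriction to $K_A(pt) = \Gamma$.
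\end{definition}

Homotopy classes of families with fibres in $X_{\alpha}$ correspond to $[T,\Mscr_{\alpha}]$. Tensor product makes $K_A(T)$ a module over the topological $K$-group $K(T)$.

\begin{lemma} \label{repr}
Given $q$, let $\alpha$ be large and $N \in X_{\alpha}$. For every connected pointed finite complex $T$ of dimension at most $q$, pointed and free homotopy classes of maps $T \to \Mscr_{\alpha}$ agree, and $V \mapsto [V] - [N]$ is a bijection from them to $\tilde{K}_A(T)$. For $T = S^i$ it is a group isomorphism $\pi_i(\Mscr_{\alpha}) \simeq \tilde{K}_A(S^i)$.
\end{lemma}

\begin{proof}
By proposition~\ref{stability}, the map
\[
\Mscr_{\alpha} \times \Mscr_{\beta} \longrightarrow \Mscr_{\alpha+\beta} \times \Mscr_{\beta}, \qquad (V,U) \mapsto (V \oplus U,U)
\]
is an isomorphism on $\pi_i$ for $i \leq q+1$ and all $\beta$. So adding any family $U$ with fibres in $X_{\beta}$ is a bijection $[T,\Mscr_{\alpha}] \to [T,\Mscr_{\alpha+\beta}]$. This gives injectivity on free classes. An element of $\tilde{K}_A(T)$ can be written as $[U']-[U]$ with $U$ and $U'$ in the same component. Solving $V \oplus U \simeq N \oplus U'$ gives surjectivity.

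The sum map $\Mscr_{\alpha} \times \Mscr_{\alpha} \to \Mscr_{2\alpha}$ restricts on each factor to an isomorphism on $\pi_i$ for $i \leq q+1$. Loops in the second factor act trivially on maps to the first. So, as for an $H$-space, $\pi_1$ acts trivially on pointed classes and direct sum induces the group law of $\pi_i$.
\end{proof}

In particular $\Pi = \tilde{K}_A(S^1)$ is abelian, which completes the proof of theorem~\ref{top}(1).

\section{Bott periodicity}

In this section $A$ is finitely presented. We follow Atiyah's strategy \cite{Atiyah} of inverting the Bott map by a direct image along $S^2$. Toeplitz operators give a direct image which is only approximately a representation, and formal smoothness lets us correct it. Approximate morphisms are used in a similar way for $C^*$-algebras by Dadarlat and Loring \cite{DL} and by Willett \cite{Willett}.

Choose the $r_j$ to generate $I$. For an $m$-tuple $y$ in a unital Banach algebra put $\|y\| = \max \|y_i\|$ and $\eta(y) = \max \| r_j(y) \|$.

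\begin{lemma} \label{newton}
For every $C$ there are $\epsilon, L > 0$ such that every tuple $y$ with $\|y\| \leq C$ and $\eta(y) < \epsilon$, in any unital Banach algebra, determines a tuple $\nu(y)$ with
\[
\eta(\nu(y)) = 0 \qquad \text{and} \qquad \| \nu(y) - y \| \leq L \eta(y).
\]
The map $\nu$ is continuous and commutes with contractive homomorphisms.
\end{lemma}

\begin{proof}
Lift the identity of $A$ to a morphism $A \to \C\langle x \rangle/I^2$. This gives non-commutative polynomials $\Phi = (\Phi_1,\hdots,\Phi_m)$ with $\Phi_i - x_i \in I$ and $r_j(\Phi) \in I^2$. Expressing these elements through the $r_j$, we find a constant $L_0$ such that
\[
\| \Phi(y) - y \| \leq L_0\, \eta(y), \qquad \eta(\Phi(y)) \leq L_0\, \eta(y)^2 \qquad \text{whenever $\|y\| \leq C+1$.}
\]
Take $L = 2L_0$ and $\epsilon = 1/L$. Under iteration of $\Phi$ the defect $\eta$ is at least halved at each step, and the total displacement is at most $L\eta(y) < 1$. So the iterates converge uniformly, and we let $\nu(y)$ be their limit.
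\end{proof}

We apply this to the finitely presented qurve $A^+ = A \times \C$. A morphism $\rho : A^+ \to M_n(C(T))$ determines a family over $T$, namely the image of the idempotent $\rho(1_A)$. Every family arises in this way. If $\rho$ and $\rho'$ give isomorphic families, a rotation shows that they become homotopic after adding blocks on which $A$ acts as zero.

Let $\tau_k : C(S^2) \to M_k(\C)$ send a function to its Toeplitz operator on $H^0(\PP^1,\Oscr(k-1))$. These maps are unital, completely positive and $SU(2)$-equivariant, and
\[
\| \tau_k(ab) - \tau_k(a)\tau_k(b) \| \to 0 \qquad \text{as $k \to \infty$,}
\]
see \cite[\S 5]{BMS} for smooth functions. The induced maps $M_n(C(T \times S^2)) \to M_{nk}(C(T))$ are contractions, so by density they are asymptotically multiplicative too.

Let $V$ be a family over $T \times S^2$, given by $\rho$. The images under $\tau_k \rho$ of the generators of $A^+$ are bounded, with defect tending to zero. For large $k$, applying $\nu$ gives a family $Q_k V$ over $T$. Any sequence of morphisms $\rho_k$ with $\| \rho_k - \tau_k \rho \| \to 0$ on the generators gives the same homotopy class for large $k$, as one sees by applying $\nu$ to a segment. The construction commutes with block sums and with pull-back in $T$. Applied to $T \times [0,1]$, it preserves homotopy. Hence each $x \in K_A(T \times S^2)$ determines a sequence $Q_k x \in K_A(T)$, well defined up to finitely many terms, additive in $x$ and natural in $T$.

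Let $H \in K(S^2)$ be the class of the tautological line bundle. We omit pull-backs from the notation.

\begin{lemma} \label{push}
Let $x \in K_A(T \times S^2)$, $y \in K_A(T)$ and $z \in K(T)$. For large $k$,
\[
Q_k(zx) = z\,Q_k(x), \qquad Q_k(y) = ky, \qquad Q_k(Hy) = (k \pm 1)y
\]
where the sign does not depend on $y$.
\end{lemma}

\begin{proof}
If a vector bundle on $T$ is the image of a projection $e'$, then $\tau_k(e' \otimes \rho(a)) = e' \otimes \tau_k \rho(a)$ for $a \in A$. This gives the first formula. The second holds because $\tau_k$ is unital.

The tautological bundle is the image of an equivariant projection $e : S^2 \to M_2(\C)$ of trace one. So $\tau_k(e)$ has trace $k$ and commutes with $SU(2)$ on $\C^2 \otimes \C^k = \C^{k+1} \oplus \C^{k-1}$. It is a scalar on each summand and is asymptotically idempotent. Hence $\| \tau_k(e) - e_k \| \to 0$, where $e_k$ projects onto one of the two summands. If $\rho$ gives a family over $T$, then $\tau_k(\rho(a) \otimes e)$ is asymptotic to $\rho(a) \otimes e_k$ for $a \in A$. The third formula follows.
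\end{proof}

\begin{proposition} \label{bott}
The product $K_A(T) \otimes K(S^2) \to K_A(T \times S^2)$ is an isomorphism.
\end{proposition}

\begin{proof}
Suppose $y + Hy' = 0$ with $y,y' \in K_A(T)$. Restriction to a point of $S^2$ gives $y+y'=0$, and $Q_k$ gives $ky + (k \pm 1)y' = 0$. So $y = y' = 0$.

For surjectivity, let $V$ be a family over $T \times S^2$ with class $x$. Let $V_1,V_2$ be its two pull-backs to $T \times S^2 \times S^2$, with classes $x_1,x_2$. The second projection $S^2 \times S^2 \to S^2$ is homotopic to a map which agrees with the first near the diagonal. So we may assume that $V_1 = V_2$ over a neighbourhood of the diagonal. Let $\chi \geq 0$ be a function supported in this neighbourhood and positive on the diagonal. The line bundle $\mathcal{L} = \Oscr(-1,-1)$, of class $H_1H_2$, has a map $\zeta : \mathcal{L} \to \Oscr$ vanishing exactly on the diagonal. With $\zeta^*$ its adjoint for a Hermitian metric,
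\[
\begin{bmatrix} \chi & \zeta \\ -\zeta^* & \chi \end{bmatrix}~:~V_1 \oplus (V_2 \otimes \mathcal{L}) \longrightarrow V_2 \oplus (V_1 \otimes \mathcal{L})
\]
is $A$-linear, and it is invertible because $\chi^2 + |\zeta|^2 > 0$. Therefore $(1-H_1H_2)x_1 = (1-H_1H_2)x_2$. Apply $Q_k$ along the second sphere. By lemma~\ref{push} and naturality,
\[
\big(k - (k \pm 1)H\big)\, x = Q_k(x) - H\, Q_k(Hx).
\]
The right hand side lies in the image of the product map. The factor on the left has rank $\mp 1$, so it is a unit of $K(S^2)$. Hence $x$ lies in the image.
\end{proof}

\begin{proof}[Proof of theorem~\ref{top}(2)]
Taking $T$ to be a point gives $\tilde{K}_A(S^2) = (1-H)\Gamma \simeq \Gamma$. For $i \geq 1$, lemma~\ref{repr} and the Puppe sequence identify $\tilde{K}_A(S^{i+2})$ with the kernel of the restriction from $S^i \times S^2$ to $S^i \vee S^2$. By proposition~\ref{bott} this kernel is $(1-H)\tilde{K}_A(S^i) \simeq \tilde{K}_A(S^i)$. This computes $\pi_i(\Mscr_{\alpha})$.

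These isomorphisms are compatible with forgetting the action of $A$. So $\pi_{2j}(\Mscr_{\alpha}) \to \pi_{2j}(BGL_{|\alpha|})$ is the dimension map $\Gamma \to \Z$, which is non-zero.

Let $\Mscr_{\infty}$ and $X_{\infty}$ be the telescopes of the $\Mscr_{k\omega}$ and of the $X_{k\omega}$. By proposition~\ref{stability} their homology is finitely generated in each degree, and in degrees $\leq q$ it agrees with that of $\Mscr_{\alpha}$ and $X_{\alpha}$ for large $\alpha$. Both spaces are simple, by the argument of lemma~\ref{repr}, so their homotopy groups are finitely generated. Direct sum makes their rational cohomology a connected Hopf algebra. By Hopf's theorem it is free graded commutative, and so its generators in degree $i$ are counted by the rank of $\pi_i$. For $\Mscr_{\infty}$ these ranks are alternately $b_1$ and $b_0$. For $X_{\infty}$ they are $b_1$ and $b_0-1$, by the fibration over $BGL$.
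\end{proof}

\begin{example}
Let $p$ be a non-zero non-commutative polynomial in $m$ variables and $A = \C\langle x \rangle[p^{-1}]$. Then $rep_n~A$ is the complement of $\{ \det p = 0 \}$ in $M_n(\C)^m$, and it is non-empty for all large $n$. Here $b_0 = 1$, and $b_1$ is the number of irreducible components of this hypersurface for large $n$. However singular the hypersurface is, the stable rational cohomology of its complement is that of a product of $b_1$ copies of $GL_{\infty}$.
\end{example}

\section{The Jacobian of a qurve}

In this section $A$ is again an arbitrary qurve. We will imitate Weil's construction of the Jacobian of a curve from a birational group law on a symmetric power.

For a smooth connected variety $X$, choose a smooth projective compactification $\overline{X}$. Let $\Rscr(X)$ be the set of its points modulo connection by chains of rational curves. We recall two facts.
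\begin{itemize}
\item $\Rscr(X)$ does not depend on the compactification \cite[Prop. 10]{CTS}. As every morphism extends to suitable compactifications, $\Rscr$ is a functor. It takes birational morphisms and projections $X \times \Af^1 \to X$ to bijections. So it takes dominant morphisms with rational generic fibre to bijections, and it identifies algebraically homotopic morphisms.
\item There are a dense open $U \subset \overline{X}$ and a proper surjection $\pi : U \to B$ with rationally connected fibres, whose very general fibres are full equivalence classes \cite[IV.5]{Kollar}. The base $B$ of this {\em maximal rationally connected fibration} is not uniruled \cite{GHS}.
\end{itemize}

\begin{lemma} \label{mrc}
Let $\varphi : X \to X'$ be a morphism of smooth connected varieties such that $\Rscr(\varphi)$ is bijective. Then $\pi' \varphi$ is defined at the general point of $X$, and $\pi'\varphi = \overline{\varphi}\pi$ for a birational map $\overline{\varphi} : B \dashrightarrow B'$.
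\end{lemma}

\begin{proof}
Extend $\varphi$ to compactifications. Its image meets every class, so it meets the very general fibre of $\pi'$. Thus $\pi'\varphi$ is defined and dominant. Its very general fibre is the preimage of a class, hence is a class. So $\pi$ and $\pi'\varphi$ have the same fibre through a very general point. In characteristic zero this implies that they differ by a birational map.
\end{proof}

\begin{proposition} \label{requiv}
Let $\alpha \geq w|\omega|(|\omega|+1)\,\omega$. For every $\beta$ and every $S \in X_{\beta}$, the varieties $X_{\alpha}$ and $X_{\alpha+\beta}$ are stably birational, and $\oplus S : \Rscr(X_{\alpha}) \to \Rscr(X_{\alpha+\beta})$ is bijective.
\end{proposition}

\begin{proof}
Suppose first that $\alpha \geq ws(s+1)\omega$ with $s = \dim S$. Proposition~\ref{birat} gives stable birationality. Since $GL_n$ is rational, it also shows that $r : E_0^{\circ} \to X_{\alpha}$ and the inclusion $E_0^{\circ} \to X_{\alpha+\beta}$ are bijective on $\Rscr$. The inclusion is algebraically homotopic to $r(-) \oplus S$, so $\oplus S$ is bijective on $\Rscr$. The general case follows from (\ref{square}) with $l = ws(s+1)$.
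\end{proof}

\begin{proposition} \label{weil}
For $\alpha$ as in proposition~\ref{requiv}, the Albanese map of $X_{\alpha}$ is its maximal rationally connected fibration, and $\oplus S$ induces an isomorphism $Alb(X_{\alpha}) \to Alb(X_{\alpha+\beta})$.
\end{proposition}

\begin{proof}
Let $\pi : X_{\alpha} \dashrightarrow B$ and $\pi' : X_{2\alpha} \dashrightarrow B'$ be the maximal rationally connected fibrations. For every $N \in X_{\alpha}$, lemma~\ref{mrc} gives a birational map $t_N : B \dashrightarrow B'$ with $\pi'(M \oplus N) = t_N \pi(M)$. Isomorphic modules have the same class in $\Rscr$. So the dominant rational map $(M,N) \mapsto \pi'(M \oplus N)$ is symmetric, and it factors through $\pi \times \pi$. Fix $O \in X_{\alpha}$ and define
\[
\mu~:~B \times B \dashrightarrow B, \qquad \mu(\pi M,\pi N) = t_O^{-1} \pi'(M \oplus N).
\]
This law is commutative. Translation by a general point is birational, being of the form $t_O^{-1}t_N$. Hence $(a,b) \mapsto (\mu(a,b),b)$ is birational.

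For very general $M_1,M_2,M_3$, both triple products give a class $P \in \Rscr(X_{\alpha})$ such that $P \oplus O \oplus O$ is the class of $M_1 \oplus M_2 \oplus M_3$. By proposition~\ref{requiv} there is only one such class, so $\mu$ is associative.

By Weil's theorem on birational group laws \cite{Weil}, $B$ is birational to a connected algebraic group. This group is not uniruled, so by Chevalley's structure theorem it is an abelian variety. Maps to abelian varieties contract rational curves, hence factor through $\pi$. Thus $\pi$ is the Albanese map. The last claim follows from lemma~\ref{mrc}, as a birational map of abelian varieties is an isomorphism.
\end{proof}

The homomorphism $Alb(X_{\alpha}) \to Alb(X_{\alpha+\beta})$ is defined for all $\alpha$ and $\beta$. It is determined by the map on first homology, so it does not depend on the choice of $S \in X_{\beta}$.

\begin{definition}
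The {\em Jacobian} of the qurve $A$ is $Jac(A) = \varinjlim Alb(X_{\alpha})$.
\end{definition}

By proposition~\ref{weil} the limit is attained for large $\alpha$. It remains to improve rational connectedness of the fibres to unirationality. For $\kappa = (\kappa_1,\hdots,\kappa_m) \in W^m$ define a one-form on every $rep_n~A$ by
\[
\xi_{\kappa}(\delta) = \sum_i tr\big(\rho(\kappa_i)\delta(x_i)\big) \qquad \text{for $\delta$ tangent at $\rho$.}
\]
These forms are additive under direct sums. A {\em rational family through $M$} is a morphism $\varphi : U \to X_{\gamma}$ from a smooth rational variety, together with a point $o \in U$ such that $\varphi(o) = M$. Its {\em tangent image} is the image of $d\varphi_o$.

\begin{lemma} \label{sweep}
Let $h(M) \geq 2w$, and let $\varphi$ be a rational family through $M$ whose tangent image is maximal under inclusion. Then every covector at $M$ which vanishes on this image is the value of some $\xi_{\kappa}$.
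\end{lemma}

\begin{proof}
Let $v : \C \to M$ be free. Shrink $U$ so that $v$ is free for all members $\rho$ of the family. The linear forms $g$ with $g\rho(W)v = 0$ make up a vector bundle over $U$. For each $i$, lemma~\ref{lines} shows that $x_j \mapsto \rho(x_j) + \Theta_{i,vg}(x_j)$ extends $\varphi$ to the total space of this bundle. By maximality, the tangent image of $\varphi$ contains all these vectors $\Theta_{i,vg}$ at $M = (\C^n,\rho)$.

Let $\lambda$ be a covector vanishing on the tangent image, and write $\lambda(\Theta_b) = \sum_i tr(C_i b_i)$. Then $gC_iv = 0$ whenever $v$ is free and $g\rho(W)v = 0$. So $C_i v = \rho(\kappa_i(v))v$ for a unique $\kappa_i(v) \in W$. We conclude as in Larson's reflexivity theorem \cite{Larson}. If the pair $(v,v') : \C^2 \to M$ is free, then linearity of $C_i$ gives $\kappa_i(v) = \kappa_i(v+v') = \kappa_i(v')$. Free pairs are dense by lemma~\ref{free}, so $C_i = \rho(\kappa_i)$ for a constant $\kappa_i \in W$. Taking $b_i = \delta(x_i)$ gives $\lambda(\delta) = \xi_{\kappa}(\delta)$.
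\end{proof}

\begin{proof}[Proof of theorem~\ref{abel}]
Let $\Lambda \subset W^m$ consist of those $\kappa$ for which $\xi_{\kappa}$ vanishes on the tangent image of every rational family, in every component. As $W^m$ is finite dimensional, finitely many families suffice to cut out $\Lambda$. Their direct sum, over the product of their bases, is a rational family $\varphi_0$ through some $S \in X_{\beta}$. A form $\xi_{\kappa}$ vanishes on its tangent image only if $\kappa \in \Lambda$.

Let $\alpha$ be as in proposition~\ref{requiv}, let $N \in X_{\alpha}$ be general, and put $\gamma = \alpha+\beta$ and $M = N \oplus S$. Then $h(M) \geq 2w$. Choose a rational family $\varphi$ through $M$ whose tangent image is maximal and contains that of $N \oplus \varphi_0$. By lemma~\ref{sweep} and additivity, the annihilator of this tangent image is contained in
\[
\Lambda_M = \{ \xi_{\kappa}(M)~:~\kappa \in \Lambda \} \subset T^*_M X_{\gamma}.
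\]
The general Albanese fibre of $X_{\gamma}$ is rationally connected, so at a general point its tangent space is spanned by tangent vectors to rational curves. Hence $\dim \Lambda_{M'} \leq \dim Jac(A)$ for general $M' \in X_{\gamma}$. By semicontinuity of rank this holds at every point, in particular at $M$.

The image of $\varphi$ therefore has dimension at least $\dim X_{\gamma} - \dim Jac(A)$. As the source of $\varphi$ is rational, this image lies in the Albanese fibre through $M$. By proposition~\ref{weil} and the generality of $N$, this is a general fibre. So it is irreducible of dimension $\dim X_{\gamma} - \dim Jac(A)$, and $\varphi$ dominates it. This proves unirationality for all large $\gamma$.

The Albanese map is constant on $GL_n$-orbits. So it factors through the categorical quotient $iss_{\gamma}~A$, whose fibres over $Jac(A)$ are the images of those of $X_{\gamma}$. Stable birationality was shown in proposition~\ref{requiv}.
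\end{proof}

\section{Qurves from cubics}

In this section we will prove theorem~\ref{cubic}. We will often use that a dominant morphism with unirational general fibre induces an isomorphism of Albanese varieties.

\begin{proposition} \label{standard}
If $A$ is a standard qurve, then every $Alb(X_{\alpha})$ is a product of Jacobians of curves.
\end{proposition}

\begin{proof}
This is clear for $\C$. Let $A$ be a hereditary order over a curve $C$. Away from the ramification points it is Morita equivalent to the coordinate ring. At each ramification point it has finitely many modules of a given dimension, the indecomposable ones being uniserial. So the general member of a component is the sum of a fixed module and of simple modules at $k$ distinct general points, for some $k$. An open part of the component thus maps dominantly to $Sym^k C$ with orbits as fibres. Its Albanese variety is $Jac(\overline{C})$ or zero.

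For each of the operations, every Albanese variety of the new algebra is a product of Albanese varieties of the old ones:
\begin{itemize}
\item The components for a direct sum are the $GL_{n+n'} \times^{GL_n \times GL_{n'}} (X_{\alpha} \times X'_{\alpha'})$.
\item Morita equivalent algebras have isomorphic representation stacks. The fibre product of corresponding components over the stack is a principal bundle for a general linear group over each of them.
\item For a tensor algebra of a finitely generated projective bimodule, the components are vector bundles over the $X_{\alpha}$.
\item For a universal localization, the components are open in the $X_{\alpha}$.
\item For an HNN construction over a semi-simple algebra $D$, the components are open in vector bundles over the $X_{\alpha}$, namely bundles of $D$-linear maps.
\item The variety $GL_n \times rep_n(A \ast_D A')$ parametrizes triples consisting of a point of $rep_n~A$, a point of $rep_n~A'$ and a $D$-linear isomorphism between them. So it is open in a vector bundle over $rep_n~A \times rep_n~A'$. \qedhere
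\end{itemize}
\end{proof}

Finite dimensional $A_F$-modules are linear matrix factorizations of $F$, and they correspond to Ulrich bundles on $Y$. The moduli spaces of stable Ulrich bundles on $Y$ are known to be smooth \cite{LMS}. Formal smoothness requires more: obstructions must vanish with coefficients in an arbitrary bimodule.

\begin{proposition}
The algebra $A_F$ is a qurve.
\end{proposition}

\begin{proof}
Let $\mathfrak{a}$ be an ideal of square zero in an algebra $B$. A morphism $A_F \to B/\mathfrak{a}$ is a matrix
\[
\Delta = \begin{bmatrix} 0 & \phi \\ \psi & 0 \end{bmatrix} \qquad \text{over $(B/\mathfrak{a})[t_0,\hdots,t_4]$ with $\Delta^2 = F$,}
\]
where $\phi = \sum \phi_i t_i$ is linear and $\psi$ is quadratic. For $k \in \Z$ consider the sheaves on $\PP^4$
\[
\Cscr^{2k} = \mathfrak{a} \otimes \begin{bmatrix} \Oscr(3k) & 0 \\ 0 & \Oscr(3k) \end{bmatrix}, \qquad
\Cscr^{2k+1} = \mathfrak{a} \otimes \begin{bmatrix} 0 & \Oscr(3k+1) \\ \Oscr(3k+2) & 0 \end{bmatrix}.
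\]
They form a complex, with differential $\partial z = \Delta z - (-1)^j z \Delta$ on $\Cscr^j$. Let $\Delta_i$ and $F_i$ be the partial derivatives with respect to $t_i$. Then $\Delta_i \Delta + \Delta \Delta_i = F_i$, so $z \mapsto F_i^{-1} \Delta_i z$ contracts the complex over $\{ F_i \neq 0 \}$. These open sets cover $\PP^4$ because $Y$ is smooth. So the complex is exact, and its sheaves of cycles fit into sequences
\[
0 \longrightarrow \Zscr^j \longrightarrow \Cscr^j \longrightarrow \Zscr^{j+1} \longrightarrow 0.
\]
The $\Cscr^j$ are direct sums of line bundles and have no cohomology in degrees $1,2,3$. As $H^4$ is right exact, we get
\[
H^1(\Zscr^1) \hookrightarrow H^2(\Zscr^0) \hookrightarrow H^3(\Zscr^{-1}) \hookrightarrow H^4(\Zscr^{-2}) = coker\big(H^4(\Cscr^{-4}) \to H^4(\Cscr^{-3})\big).
\]
Now $H^4(\Oscr(-4)) = 0$, so $H^4(\Cscr^{-3}) = \mathfrak{a} \otimes H^4(\Oscr(-5)) = \mathfrak{a}$. The lower right entry of $\Cscr^{-4}$ contributes $\mathfrak{a} \otimes H^4(\Oscr(-6)) = \mathfrak{a}^5$, which maps to $\mathfrak{a}$ by $(a_i) \mapsto \sum \phi_i a_i$. This is onto, since $\phi(t)$ is invertible for any $t \in \C^5$ with $F(t) \neq 0$. Hence $H^1(\Zscr^1) = 0$.

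Lift the coefficients of $\phi$ and $\psi$ arbitrarily to $B$, obtaining a matrix $\tilde{\Delta}$. The error $\tilde{\Delta}^2 - F$ commutes with $\tilde{\Delta}$, so it is a global section of $\Zscr^2$. By the vanishing just proved, it equals $\Delta z + z \Delta$ for a global section $z$ of $\Cscr^1$. Then $(\tilde{\Delta} - z)^2 = F$, and this defines a lift $A_F \to B$.
\end{proof}

We recall the following facts, due to Markushevich--Tikhomirov, Iliev--Markushevich and Druel, from Beauville's account \cite[\S\S 1, 2, 5]{Beauville}. The second Chern class of an algebraic family of sheaves on $Y$ defines a morphism from its (connected) base to a torsor under $J(Y)$. On the moduli space of stable rank two bundles with $c_1=0$ and $c_2=2$, this morphism is an open embedding. Every such bundle is the cokernel of a map $\Oscr(-2)^6 \to \Oscr(-1)^6$ on $\PP^4$.

\begin{proof}[Proof of theorem~\ref{cubic}]
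To an $n$-dimensional $A_F$-module associate the cokernel $\mathcal{E}$ of $\phi : \Oscr(-2)^n \to \Oscr(-1)^n$. It is annihilated by $F$ and has a resolution of length one, so it is a vector bundle on the smooth variety $Y$. Conversely, a square linear matrix $\phi$ whose cokernel is annihilated by $F$ determines a unique $\psi$. Two modules give isomorphic bundles exactly when their matrices $\phi$ lie in one $GL_n \times GL_n$-orbit, by uniqueness of minimal resolutions.

For $n=6$ the resolution shows that $\mathcal{E}$ has rank two, $c_1=0$, $c_2=2$ and no sections. So it is stable. By the facts above, $c_2$ maps $rep_6~A_F$ onto an open subset of a torsor under $J(Y)$, and the fibres are $GL_6 \times GL_6$-orbits. The component $X_{\alpha}$ which dominates this torsor therefore has
\[
Alb(X_{\alpha}) \simeq J(Y).
\]
On every component, $c_2$ induces a homomorphism $Alb(X_{\gamma}) \to J(Y)$. Since $Pic(Y) = \Z$, adding a fixed summand changes $c_2$ by a constant. So these homomorphisms define a map $Jac(A_F) \to J(Y)$. Its composite with $Alb(X_{\alpha}) \to Jac(A_F)$ is an isomorphism, whence $J(Y)$ is a direct factor.

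The monodromy group of the family of smooth cubic threefolds has finite index in $Sp_{10}(\Z)$ \cite{BeauvilleMon}. So $End(J(Y)) = \Z$ for very general $Y$. Then $J(Y)$ is simple and has a unique principal polarization. If it were a product of Jacobians of curves, it would be a Jacobian as a principally polarized abelian variety. This contradicts the theorem of Clemens and Griffiths \cite{CG}. By proposition~\ref{standard}, $A_F$ is not standard.
\end{proof}

\section*{Appendix : Modules of small height}

Here we prove proposition~\ref{rare}. The plan is to show that an element of bounded rank on a subvariety of bounded codimension factors through an idempotent matrix of bounded rank. The rank of an idempotent is constant on a component, and this will give a contradiction.

The algebra $A$ and its generators are defined over a countable algebraically closed subfield $\Bbbk \subset \C$, and so are all components $X_{\gamma}$. Suppose that the proposition fails for some $q$ and $R$. Then for each $k \in \N$ there are $\gamma_k \geq k\omega$ and a subvariety of $X_{\gamma_k}$, of codimension at most $q$, consisting of modules of height $< R$. A very general point $M_k$ of this subvariety satisfies
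\begin{equation} \label{generic}
trdeg\big(\Bbbk(M_k)/\Bbbk\big) \geq \dim X_{\gamma_k} - q.
\end{equation}
Choose a non-zero $a_k \in W$ having rank $< R$ on $M_k$.

Fix a non-principal ultrafilter on $\N$; `almost all' refers to it. Let $K$ be the corresponding ultrapower of $\C$ and put $A_K = A \otimes K$. Its elements are the classes of sequences $(b_k)$ contained in a single $A_d$. Define the two-sided ideal
\[
J = \{ (b_k) \in A_K~:~\text{for some $C$, the rank of $b_k$ on $M_k$ is at most $C$ for almost all $k$} \}.
\]
It contains $a = (a_k)$.

\begin{lemma} \label{derivative}
For $b \in J$ there is a constant $C$ such that, for almost all $k$, every derivation $\delta : A \to End(M_k)$ satisfies $rank~\delta(b_k) \leq C$.
\end{lemma}

\begin{proof}
Let $b_k \in A_d$ have rank $r \leq C_1$ on $M_k$. Adjoin the coordinates of $b_k$ to $\Bbbk$ and take the algebraic closure. Let $Z_k$ be the smallest closed subvariety of $X_{\gamma_k}$ which is defined over this field and contains $M_k$. By (\ref{generic}) its codimension is at most $q' = q + \dim A_d$. The element $b_k$ has rank at most $r$ on all of $Z_k$. So, if $\delta$ is tangent to $Z_k$ at $M_k$, then $\delta(b_k)$ maps the kernel of $b_k$ into its image, and it has rank at most $2C_1$.

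The tangent space of $X_{\gamma_k}$ is spanned by the $\Theta_{i,z}$ with $z$ of rank one. Since $X_{\gamma_k}$ is smooth, $q'$ of them span it modulo the tangent space of $Z_k$. Choose $d'$ with $\theta_i(A_d) \subset A_{d'} \otimes A_{d'}$ for all $i$. Each $\Theta_{i,z}(b_k)$ then has rank at most $\dim A_{d'}$. So we can take $C = 2C_1 + q' \dim A_{d'}$.
\end{proof}

\begin{lemma} \label{idem}
$J^2 = J$.
\end{lemma}

\begin{proof}
All tensor products in this proof are over $K$. Let $b \in J$. We claim that
\begin{equation} \label{theta}
\theta_i(b) \in J \otimes A_K + A_K \otimes J \qquad \text{for all $i$.}
\end{equation}
If not, then modulo this subspace $\theta_i(b) = \sum_{l=1}^L b'_l \otimes b''_l$ with $L \geq 1$, where the $b'_l$ are $K$-linearly independent modulo $J$, and so are the $b''_l$. Given $R'$, it follows that for almost all $k$ every non-trivial complex combination of the $b'_{l,k}$ has rank at least $R'$ on $M_k$. Indeed, a choice of offending combinations would give a non-trivial $K$-combination lying in $J$. The same holds for the $b''_{l,k}$.

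Given $s$, apply lemma~\ref{free} to the $b'_{l,k}$ and to the transposes of the $b''_{l,k}$. For almost all $k$ we obtain $f : \C^s \to M_k$ and $g : M_k \to \C^s$ such that $(b'_{l,k}f)_l : \C^{sL} \to M_k$ is injective and $(g\,b''_{l,k})_l : M_k \to \C^{sL}$ is surjective. Then $\sum_l b'_{l,k}\, fg\, b''_{l,k}$ has rank $sL$. It differs from $\Theta_{i,fg}(b_k)$ by an operator whose rank is bounded independently of $s$. For large $s$ this contradicts lemma~\ref{derivative}, and (\ref{theta}) follows.

Let $\Omega = \ker(A_K \otimes A_K \to A_K)$. By (\ref{da}) and (\ref{theta}), the element $db = b \otimes 1 - 1 \otimes b$ lies in $J\Omega + \Omega J$. Choose a $K$-linear projection $pr : A_K \to J$ and consider the map
\[
A_K \otimes A_K \longrightarrow J/J^2, \qquad u \otimes v \mapsto pr(u)v.
\]
It kills $\Omega J$. It kills $J\Omega$, because on $J \otimes A_K$ it is the multiplication. It sends $db$ to the class of $b$. Hence $b \in J^2$.
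\end{proof}

\begin{proof}[Proof of proposition~\ref{rare}]
The $K$-algebra $A_K$ is formally smooth, hence hereditary \cite[Prop. 5.1]{CQ}. So $J$ is a projective left module. By Albrecht's theorem \cite{Albrecht}, a projective module over a semi-hereditary ring is a direct sum of finitely generated ones. Thus $a$ lies in a finitely generated direct summand $P$ of $J$, and $JP = P$ by lemma~\ref{idem}.

Write $P \simeq A_K^l\, e$ with $e \in M_l(A_K)$ idempotent. The rows of $e$ lie in $A_K^l\, e = J A_K^l\, e$, so all entries of $e$ belong to $J$. The inclusion $P \subset A_K$ is right multiplication by a column. Hence $a = u\,e\,v$ for some row $u$ and column $v$.

So there is a constant $C$ such that, for almost all $k$, we have $a_k = u_k e_k v_k$, where $e_k \in M_l(A)$ is an idempotent of rank at most $C$ on $M_k^{\oplus l}$. This rank is constant on $X_{\gamma_k}$. Therefore $a_k$ has rank at most $C$ on every module in $X_{\gamma_k}$. But $\gamma_k \geq k\omega$, so $X_{\gamma_k}$ contains a module of height at least $k$. This is absurd for $k > C$.
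\end{proof}

\end{document}
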